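\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\GG{\mathbb G}
\newcommand\Aff{\mathbb A}
\newcommand\Ad{\mathbf A}
\newcommand\cU{\mathcal U}
\newcommand\cP{\mathcal P}
\newcommand\dd{\,\mathrm d}
\newcommand\leg[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}
\title[Counting quadratic points]{Counting quadratic points on equivariant compactifications of the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

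\begin{abstract}
We prove the Manin--Peyre conjecture over $\QQ$ for the Hilbert scheme of two points on a class of equivariant compactifications of $\GG_a^2$. The class has unbounded Picard rank and contains the desingularized quartic del Pezzo surface of type $\mathbf D_5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth projective rational surface over $\QQ$ with big anticanonical class and Picard rank $r$. A quadratic point of $S$ and its conjugate form a rational point of the smooth fourfold $W:=\Hilb^2S$, which has Picard rank $r+1$. Let $H$ be an anticanonical height on $W$. The conjecture of Manin and Peyre \cite{FMT,Pey95,Pey03} asks for a set $\cU\subset W(\QQ)$ with thin complement such that
\[
N_{\cU,H}(B):=|\{Q\in\cU\mid H(Q)\le B\}|
\]
satisfies
\[
N_{\cU,H}(B)=c_{W,H}B(\log B)^r(1+o(1)),
\]
with Peyre's constant $c_{W,H}$.

Schmidt \cite{Sch} counted the quadratic points of $\PP^2$. Building on this, Le Rudulier \cite{LR} established the conjecture for $S=\PP^2$ and $S=\PP^1\times\PP^1$, and showed that pairs of rational points have to be removed. Recently, Balestrieri, Destagnol, Lyczak, Park and Rome \cite{BDLPR} treated the non-split quadrics $x^2-dy^2=zw$. Singular quartic del Pezzo surfaces are among the cases that they propose for further study.

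Over a fixed field, much more is known. Chambert-Loir and Tschinkel \cite{CLT} proved Manin's conjecture for equivariant compactifications of vector groups. For the quartic surface of type $\mathbf D_5$ there are also proofs by universal torsors, over $\QQ$ \cite{BB} and over imaginary quadratic fields \cite{DF}. These results cannot be summed over the fields, because the main contribution comes from discriminants as large as a power of $B$.

Here we prove the conjecture for an infinite class of surfaces. It appears to contain the first examples that are not toric, and the first weak del Pezzo surfaces of degree less than six.

\subsection{Results}
Fix an integer $a\ge1$. Let $G=\GG_a^2\rtimes\GG_m$ act on $\Aff^2\subset\PP^2$ by
\[
(x_1,x_2)\mapsto(\lambda^ax_1+c_1,\ \lambda^{a+1}x_2+c_2).
\]
Let $S$ be obtained from $\PP^2_\QQ$ by $r-1\ge2$ successive blow-ups in $G$-fixed rational points. Let $D_1,\dots,D_r$ be the components of $S\smallsetminus\Aff^2$, and put
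\[
\rho_j:=-\ord_{D_j}(\mathrm dx_1\wedge\mathrm dx_2),\qquad b_{ij}:=-\ord_{D_j}(x_i).
\]
Let $\cU$ be the set of conjugate pairs of quadratic points of $\Aff^2$ both of whose coordinates are irrational. Its complement in $W(\QQ)$ is thin.

\begin{theorem}\label{thm:main}
Let $H$ be the height of any adelic metric on $\omega_W^{-1}$, and let $\tau_H$ be the associated Tamagawa measure on $W(\Ad)$. As $B\to\infty$,
\[
N_{\cU,H}(B)=\alpha(W)\,\tau_H(W(\Ad))\,B(\log B)^r(1+o(1)),
\]
where Peyre's effective cone constant is
\begin{equation}\label{eq:alpha}
\alpha(W)=\frac1{r!}\int_{\RR_{\ge0}^r}\min_{i=1,2}\Bigl(\sum_jb_{ij}m_j\Bigr)\exp\Bigl(-\sum_j\rho_jm_j\Bigr)\dd m.
\end{equation}
The points counted are equidistributed in $W(\Ad)$ with respect to $\tau_H$.
\end{theorem}

Since $W$ is rational, this is Peyre's constant.

To obtain examples, blow up the point at infinity of the $x_2$-axis. Then, $a$ times, blow up the intersection of the newest exceptional curve with the line at infinity. The last curve has $x_2^a/x_1^{a+1}$ as a coordinate and is fixed pointwise by $G$, so we may blow up any number of its rational points. This gives families with arbitrarily large Picard rank. The theorem also covers the minimal desingularizations of the quintic del Pezzo surfaces of types $\mathbf A_3$ (with $a=1$) and $\mathbf A_4$ (with $a=2$), and of the quartic surface
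\begin{equation}\label{eq:D5}
X_0X_1-X_2^2=X_3^2+X_0X_4+X_1X_2=0
\end{equation}
of type $\mathbf D_5$. In the last case the result reads as follows.

\begin{theorem}\label{thm:D5}
Consider the quadratic points $P$ of \eqref{eq:D5} with $X_0\ne0$ and $X_2/X_0$, $X_3/X_0\notin\QQ$ whose Weil height relative to $\QQ(P)$ is at most $B$. The number of conjugate pairs of such points is $cB(\log B)^6(1+o(1))$, where
\[
c=\frac{109}{124416000}\cdot\omega_\infty\cdot\prod_p\Bigl(1-\frac1p\Bigr)^7\Bigl(1+\frac7p+\frac{28}{p^2}+\frac7{p^3}+\frac1{p^4}\Bigr).
\]
Here, with $h(x):=\max\{1,|x_1|^2,|x_2|,|x_1^3+x_2^2|\}$ and Lebesgue measures,
\[
\omega_\infty=\frac12\Bigl(\int_{\RR^2}\frac{\mathrm dx}{h(x)}\Bigr)^2+2\int_{\CC^2}\frac{\mathrm dx}{h(x)^2}.
\]
\end{theorem}

\subsection{Methods}
We write a conjugate pair as $x\pm z$, with $x\in\QQ^2$ and $z\in\sqrt d\,\QQ^2$.

First, we apply Poisson summation to $x$, as in \cite{CLT}. The trivial character leaves a weighted count of the points $\pm z$ of a two-dimensional torus. The weights impose congruence conditions of large modulus on the invariant $J=z_1^{2a+2}/z_2^{2a}$.

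Second, we detect these conditions by Dirichlet characters. Because the weights $a$ and $a+1$ are consecutive, $d$ occurs linearly in $J$. The sums over $d$ and over the numerators of $z_1,z_2$ therefore give three Dirichlet $L$-functions. Translation invariance of the height essentially bounds the modulus by the smaller of the denominators of $z_1,z_2$, while a shift to the critical line gains their geometric mean. The fourth moment of $L$-functions then disposes of the non-real characters, for all sizes of $d$ at once. The real characters give the main term, through a mean value over quadratic fields similar to those in \cite{BDLPR}.

Third, we show that the nontrivial additive characters are negligible. For this we adapt Hooley's argument \cite{Hoo} for the equidistribution of roots of congruences.

\subsection{Notation}
We write $\Ad$ for the adeles of $\QQ$ and $\mathbf e=\prod_v\mathbf e_v$ for the standard character of $\Ad/\QQ$. The fields $\QQ_v$ carry their usual Haar measures, and $|\cdot|_v$ is extended to $\overline\QQ_v$. For $P\in\overline\QQ_v^2$, let $\|P\|:=\max\{1,|P_1|_v,|P_2|_v\}$. We put $\sigma:=\re s$. The letter $C$ denotes a constant that may change from line to line. All constants may depend on $S$ and on the test functions $f,V$ introduced below.

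\section{Passage to a torus}

\subsection{The boundary}
The $D_j$ are smooth rational curves with normal crossings, and they form a basis of $\Pic S$. The fixed points of $G$ in $\PP^2$ are the points at infinity of the two axes. We call $D_j$ \emph{basic} if it is the strict transform of the line at infinity or of the first exceptional curve over one of these points. Then $(b_{1j},b_{2j};\rho_j)$ is $(1,1;3)$, $(0,1;2)$ or $(1,0;2)$.

\begin{lemma}\label{lem:boundary}
We have $\rho_j\ge1$ for all $j$. If $D_j$ is not basic, then $b_{1j}$ and $b_{2j}$ are positive and distinct.
\end{lemma}

\begin{proof}
The fields $\partial/\partial x_1$ and $\partial/\partial x_2$ extend to $S$ and are tangent to $D_j$. Their wedge product therefore vanishes along $D_j$, so $\rho_j\ge1$.

By translation invariance, $\ord_{D_j}(x_i-c)$ is independent of $c\in\QQ$. Hence $b_{ij}\ge0$, and if $b_{ij}=0$ then $x_i$ is not constant on $D_j$. In that case $D_j$ is the unique place at infinity of the generic fibre of $x_i\colon\Aff^2\to\Aff^1$, so it is basic. Finally, $x_1/x_2$ has a zero or a pole along every component lying over a fixed point of $\PP^2$.
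\end{proof}

\subsection{The Hilbert square}
Let $U\subset W$ be the open set of pairs $\{x+z,x-z\}\subset\Aff^2$ with $z_1z_2\ne0$. Then $U=\Aff^2\times Y$, where $Y:=\GG_m^2/\pm1$. We write $y=\pm z$ for a point of $Y$, and put
\[
u:=z_1^2,\qquad c:=z_2/z_1,\qquad J:=uc^{-2a}=z_1^{2a+2}/z_2^{2a}.
\]
Both $(u,c)$ and $(J,c)$ identify $Y$ with $\GG_m^2$. An element $\lambda\in\GG_m\subset G$ acts by $(J,c)\mapsto(J,\lambda c)$. The set $\cU$ consists of the points of $U(\QQ)$ at which $u$ is not a square.

We also write $D_j$ for the divisor in $W$ of subschemes meeting $D_j$. Let $\Delta$ be the divisor of non-reduced subschemes, and $E_i$ the closure of the set of reduced pairs with $z_i=0$. These are the components of $W\smallsetminus U$. By \cite{Fog}, the classes $D_1,\dots,D_r,\frac12\Delta$ form a basis of $\Pic W$.

Let $\omega:=\mathrm dx_1\wedge\mathrm dx_2\wedge\mathrm du\wedge\mathrm dc$. Its pullback to $S\times S$ is $\pm\frac12\,\mathrm dP\wedge\mathrm dP'$, where $P,P'=x\pm z$, and $(x,u,c)$ are local coordinates at a general point of $\Delta$. Therefore $\dv\omega=-\sum_j\rho_jD_j$.

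\begin{lemma}\label{lem:cone}
The effective cone of $W$ is generated by $D_1,\dots,D_r,\Delta,E_1,E_2$, and \eqref{eq:alpha} holds.
\end{lemma}

\begin{proof}
We have $\dv(z_i^2)=2E_i+\Delta-2\sum_jb_{ij}D_j$, so
\begin{equation}\label{eq:Ei}
E_i\sim\sum_jb_{ij}D_j-\tfrac12\Delta.
\end{equation}
Over $\overline\QQ$, Borel's fixed point theorem shows that every effective divisor is equivalent to a $G$-invariant one. The invariant prime divisors meeting $U$ are the closures $\Gamma_t$ of the sets $J=t$, with $t\ne0$. The divisor of $1-t/J$ gives
\[
\Gamma_t\sim(2a+2)E_1+\Delta-\sum_jk_jD_j\sim2aE_1+\sum_j(2b_{1j}-k_j)D_j,
\]
where $k_j:=\ord_{D_j}(1-t/J)$. If $\ord_{D_j}J\ne0$, then $k_j\le0$. Otherwise we work on $S\times S$. The derivation $\partial/\partial P_1$ does not lower orders along $D_j\times S$. It sends $J-t$ to $(a+1)J/z_1$, which has order $b_{1j}$. Thus $k_j\le b_{1j}$, and the first claim follows.

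By \eqref{eq:Ei}, the dual cone is given in the dual basis by $m_j\ge0$ and $0\le m_\Delta\le\min_i\sum_jb_{ij}m_j$. By definition, $r!\,\alpha(W)$ is the integral of $\exp(-\sum_j\rho_jm_j)$ over this cone.
\end{proof}

\subsection{Heights}
Until the end of Section~\ref{sec:proof} we use one particular height. Write $\sum_j\rho_jD_j=M_1-M_2$, with very ample divisors $M_i$ supported on the boundary. Choose bases $(g_k)$, $(g'_k)$ of the lattices $H^0(S,M_i)\cap\ZZ[x_1,x_2]$, for $i=1,2$, and put
\[
h_p:=\frac{\max_k|g_k|_p}{\max_k|g'_k|_p},\qquad
h_\infty:=\Bigl(\frac{\sum_k|g_k|^2}{\sum_k|g'_k|^2}\Bigr)^{1/2},\qquad
H_v(x,y):=h_v(x+z)h_v(x-z).
\]
Then $H=\prod_vH_v$ is the height of an adelic metric on $\omega_W^{-1}$. Its Tamagawa measure is
\[
\tau=\tau_\infty\prod_p(1-1/p)^{r+1}\tau_p,\qquad\tau_v:=H_v^{-1}|\omega|_v.
\]

If $g$ lies in one of the two lattices, so do the coefficients of $g(\lambda^ax_1+c_1,\lambda^{a+1}x_2+c_2)$ as a polynomial in $\lambda,c_1,c_2$. Hence $h_p$ is invariant under $G(\overline\ZZ_p)$. Since all $\rho_j$ are positive, there is $c_0>0$ with
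\begin{equation}\label{eq:growth}
h_v(P)\gg\|P\|^{c_0},
\end{equation}
and the implied constant is $1$ for almost all $v$.

A \emph{test function} is a product $f=\prod_vf_v$, where $f_v\in C_c^\infty(U(\QQ_v))$ for finitely many $v$ and $f_v=1$ for the others. Fix one, and define
\[
A_v(y;s):=\int_{\QQ_v^2}f_v(x,y)H_v(x,y)^{-s}\dd x\qquad(y\in Y(\QQ_v)).
\]
Fix a finite set $\Sigma$ of places containing $\infty$, the primes dividing $2a(a+1)$, and the places with $f_v\ne1$. We take it so large that the blow-ups, the boundary, the action of $G$, and the divisors of $x_1$, $x_2$ and $\mathrm dx_1\wedge\mathrm dx_2$ have good reduction outside $\Sigma$, and that $h_p$ comes from the model there. We always assume $1\le\sigma\le\sigma_0$, for a large constant $\sigma_0$.

\subsection{The local integrals}
We give $Y(\QQ_v)$ the measure $\mathrm dy:=|\mathrm du\wedge\mathrm dc|_v$. A point of $Y(\QQ_p)$ has \emph{type} $(\epsilon,\nu_1,\nu_2)\in\{0,1\}\times\ZZ^2$ if $|z_i|_p=p^{-\nu_i-\epsilon/2}$. The points of one type form a coset of $Y(\ZZ_p)$, of measure
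\begin{equation}\label{eq:typevol}
(1-1/p)^2|z_1z_2|_p.
\end{equation}

We call a function on $Y(\QQ_p)$ \emph{invariant} if it is invariant under $\ZZ_p^\times\subset G(\ZZ_p)$, and takes equal values at $z,z'\in\sqrt d\,\QQ_p^2$ whenever $d\in\QQ_p^\times$ and $z-z'$ is integral. If $f_p=1$, then $A_p$ is invariant.

\begin{lemma}\label{lem:local}
There is $\eta>0$ with the following properties.
\begin{enumerate}
\item For $v\in\Sigma$, we have $\int|A_v(y;s)|\,\|z\|^\eta\dd y\ll1$.
\item For $p\notin\Sigma$ and $\|z\|=1$, the value $A_p(y;s)$ is independent of $y$ and equals $1+O(p^{-2})$.
\item For $p\notin\Sigma$, the restriction of $A_p$ to $\|z\|>1$ is a sum $A_{p,1}+\dots+A_{p,r}+A_{p,*}$ of invariant functions, with
\[
\int A_{p,j}\dd y=p^{-1-\rho_j(s-1)}(1+O(p^{-1})),\qquad\int|A_{p,*}|\,\|z\|^\eta\dd y\ll p^{-15/8}.
\]
The function $p^{\rho_js}A_{p,j}$ is nonnegative and independent of $s$. It is supported on the set of $z\in\QQ_p^2$ with $\max\{1,|z_i|_p\}=p^{b_{ij}}$ for $i=1,2$. If $D_j$ is basic, it equals $2$ on this set.
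\end{enumerate}
\end{lemma}

\begin{proof}
An integral over $U(\QQ_v)$ against $|\omega|_v$ is a weighted sum of integrals over $K^2$, where $K$ runs over the quadratic \'etale $\QQ_v$-algebras. For odd $p$ the weight is $\frac12|\operatorname{disc}K|_p$, if the integral points have volume $1$. For a field $F$ of degree $n\le2$ over $\QQ_v$, the measure $h_v^{-n}\dd P$ has bounded density in local coordinates on $S(F)$. Moreover, $\|P\|$ grows at most like a power of the inverse distance to the boundary. This proves (1).

Let $p\notin\Sigma$, and let $q$ be the size of the residue field of $F$. For $P\in F^2$, let $m(P)\in\ZZ_{\ge0}^r$ be the vector of its intersection multiplicities with the $D_j$, and write $|m|:=\sum_jm_j$. Then $h_p(P)^n=q^{\sum_j\rho_jm_j}$ and $\|P\|\le p^{C|m|}$. By Hensel's lemma, the set with $m(P)=m$ has measure $O(q^{-|m|})$ for $h_p^{-n}\dd P$. If $\|z\|=1$, then $A_p=\int_{\QQ_p^2}h_p(x)^{-2s}\dd x$, and (2) follows.

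Let $R_j$ be the set of $P\in\QQ_p^2$ for which $m(P)$ is the $j$th unit vector and $\max\{1,|P_i|_p\}=p^{b_{ij}}$. The second condition excludes only $O(1)$ residue discs, so $\vol R_j=p^{\rho_j-1}(1+O(p^{-1}))$. The set $R_j$ is stable under $G(\ZZ_p)$.

If $D_j$ is basic, the second condition implies the first. Indeed, the only $G$-fixed points on the line at infinity are $x_2/x_1=0,\infty$, and the only one on a curve with $b_{ij}=0$ is $x_i=\infty$.

Let $A_{p,j}$ be the contribution to $A_p$ of the pairs with one point in $R_j$ and the other in $\ZZ_p^2$. Thus
\[
A_{p,j}(y;s)=p^{-\rho_js}\bigl(\mathbf 1_{R_j}(2z)+\mathbf 1_{R_j}(-2z)\bigr),
\]
which has the stated properties. The other non-integral pairs are of four kinds:
\begin{itemize}
\item split pairs of total multiplicity at least two;
\item split pairs of total multiplicity one with a point in an excluded disc;
\item pairs over the unramified field, where $q=p^2$;
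\item pairs over a ramified field, where the weight is $1/(2p)$.
\end{itemize}
Each kind contributes $O(p^{-2+C\eta})$ to $\int\|z\|^\eta\dd\tau_p$. For small $\eta$, this gives the bound for $A_{p,*}$.
\end{proof}

Fix $\delta\in(0,\eta/4)$, sufficiently small in terms of $S$, and put $\beta:=\frac12+\delta$. Each of the four components $\varsigma$ of $Y(\RR)$ has coordinates $r_i:=|z_i|$, in which $\mathrm dy=2\dd r_1\dd r_2$. Define
\[
\widehat A_\varsigma(s,w):=\int_\varsigma A_\infty(y;s)r_1^{w_1-1}r_2^{w_2-1}\dd r_1\dd r_2,
\]
so that
\begin{equation}\label{eq:half}
\sum_\varsigma\widehat A_\varsigma(1,(1,1))=\tfrac12\tau_\infty(f_\infty).
\end{equation}
We write $w_3:=(w_1+w_2)/2$, $t_i:=\operatorname{Im}w_i$ and $t_0:=at_1+(a+1)t_2$.

\begin{lemma}\label{lem:real}
Let $\frac12\le\re w_1,\re w_2\le1+\delta$. For every $N$ there is $C$ such that
\[
\widehat A_\varsigma(s,w)\ll_N|s|^C(1+|t_0|)^{-N}(1+|t_1|+|t_2|)^{-m}.
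\]
Here one may always take $m=0$. One may take $m=1+2\delta$ if $\re w_1=\re w_2=\beta$, and $m=4$ if $\sigma=\sigma_0$.
\end{lemma}

\begin{proof}
We may assume that $f_\infty=1$, since otherwise $A_\infty$ is smooth with compact support. The vector fields of $G(\CC)$ are tangent to the boundary. Hence any nonempty composition of them sends $\log h_\infty$ to a bounded function, as in \cite{CLT}.

Let $\Theta:=ar_1\partial_{r_1}+(a+1)r_2\partial_{r_2}$. We substitute $x\mapsto(\lambda^ax_1,\lambda^{a+1}x_2)$ in the integral defining $A_\infty$. This shows that $\Theta$ acts on the integrand as the vector field of $\GG_m$ plus a constant. The operators $\partial_{r_i}$ act by translations of the two points. Therefore
\[
(r_i\partial_{r_i})^k\Theta^NA_\infty(y;s)\ll|s|^C(1+r_i)^kA_\infty(y;\sigma).
\]

Use a smooth partition of unity in $\log r_1,\log r_2$ to restrict to a region on which $r_i\le2\min\{r_1,r_2\}$ and $1+r_i\asymp R$, with $R\ge1$ dyadic. We integrate by parts with $\Theta$, and either zero or four times with $r_i\partial_{r_i}$. This gains any power of $1+|t_0|$, and also the factor $(R/(1+|t_i|))^m$ for any real $m\in[0,4]$. Since $|t_1|+|t_2|\ll|t_i|+|t_0|$, it remains to bound
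\[
\int A_\infty(y;\sigma)(1+\min\{r_1,r_2\})^mr_1^{\re w_1-1}r_2^{\re w_2-1}\dd r_1\dd r_2.
\]
A bounded translation of $z$ changes $A_\infty(y;\sigma)$ by a bounded factor, so we may assume $r_1,r_2\ge1$. In the first two cases the weight is then $O(\|z\|^{4\delta})$, and Lemma~\ref{lem:local}(1) applies. In the third case we use \eqref{eq:growth}.
\end{proof}

\section{Summations}

\subsection{The first summation over the midpoints}
Let $V\in C_c^\infty(\RR_{>0})$ be nonnegative, with Mellin transform $\widetilde V$. For fixed $y\in Y(\QQ)$, the function $x\mapsto f(x,y)V(H(x,y)/B)$ on $\Ad^2$ is smooth, and it has compact support by \eqref{eq:growth}. Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{Q\in\cU}f(Q)V(H(Q)/B)=\sum_{\xi\in\QQ^2}N_\xi(f,V;B),
\end{equation}
where
\[
N_\xi(f,V;B):=\sideset{}{'}\sum_y\int_{\Ad^2}f(x,y)V(H(x,y)/B)\,\mathbf e(\xi\cdot x)\dd x.
\]
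The prime restricts the sum to $y\in Y(\QQ)$ with $u$ not a square. In this section we evaluate
\begin{equation}\label{eq:mellin}
N_0(f,V;B)=\frac1{2\pi i}\int_{\sigma=\sigma_0}\widetilde V(s)B^sZ(s)\dd s,\qquad Z(s):=\sideset{}{'}\sum_y\prod_vA_v(y;s).
\end{equation}

\subsection{Expansion in Dirichlet characters}
A \emph{cell} consists of a component $\varsigma$ of $Y(\RR)$, a finite set $\cP$ of primes containing those in $\Sigma$, and a type and a function $F_p$ for each $p\in\cP$. For $p\in\Sigma$ we require $F_p=A_p$. For $p\notin\Sigma$ we require that the type has $\|z\|>1$ and that $F_p$ is one of $A_{p,1},\dots,A_{p,r},A_{p,*}$. By Lemma~\ref{lem:local}, $Z(s)$ is a sum of contributions of cells.

Let $M_p$ be the integral of $|F_p|$ over the chosen type, and put
\[
M_p(w):=M_p\,|z_1|_p^{\re w_1-1}|z_2|_p^{\re w_2-1}.
\]
If $F_p$ is invariant, raising $\nu_i$ from $0$ to $n$ multiplies $M_p(w)$ by $p^{-n\re w_i}$. In sums over types it therefore suffices to consider the \emph{leading} types, those with $\nu_1,\nu_2\le0$, at the cost of a factor $1+O(p^{-1/2})$.

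On the chosen type, expand $F_p$ in characters $\psi_p$ of the unit part of $J$ and $\phi_p$ of the unit part of $c$. If $f_p\ne1$, only finitely many types and characters occur. Otherwise $F_p$ is invariant, so $\phi_p=1$. In addition, we may then multiply $z_i$ by any $\lambda\in\ZZ_p^\times$ with $|(\lambda-1)z_i|_p\le1$. This multiplies $J$ by $\lambda^{2a+2}$ if $i=1$, and by $\lambda^{-2a}$ if $i=2$. Hence $\psi_p$ lies in the group $\Psi_p$ given by the first of the following cases that applies.
\begin{enumerate}
\item[(a)] If $p\in\Sigma$: the characters modulo a suitable power of $p$ that is $O(1+\min_i|z_i|_p)$.
\item[(b)] If $F_p=A_{p,j}$ with $D_j$ basic: the trivial and the quadratic character.
\item[(c)] If $|z_1|_p,|z_2|_p>1$: the characters modulo the least power of $p$ that is at least $\min_i|z_i|_p$.
\item[(d)] If $|z_1|_p\le1$: the characters with $\psi_p^{2a+2}=1$. If $|z_2|_p\le1$: those with $\psi_p^{2a}=1$.
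\end{enumerate}
Case (b) holds because $F_p$ is then a multiple of the indicator function of $J\in\QQ_p^{\times2}$. We regard $\psi=\prod\psi_p\in\Psi:=\prod\Psi_p$ and $\phi=\prod\phi_p$ as Dirichlet characters. The character $\phi$ lies in a fixed finite set.

The rational points of $\varsigma$ with the chosen types at $\cP$, and with $\|z\|=1$ at all other primes, are parameterized by positive integers $e_1,e_2,k$ coprime to $\cP$, with $k$ squarefree:
\[
r_i=\sqrt k\,e_i\prod_{p\in\cP}|z_i|_p^{-1}.
\]
Up to factors depending only on the cell, $J$ equals $ke_1^{2a+2}e_2^{-2a}$ and $c$ equals $e_2/e_1$. Let $L^\cP$ denote an $L$-function without its Euler factors at $\cP$, and put
\[
L_1:=L^\cP(w_1,\psi^{2a+2}\overline\phi),\qquad
L_2:=L^\cP(w_2,\overline\psi^{2a}\phi),\qquad
L_3:=\frac{L^\cP(w_3,\psi)}{L^\cP(2w_3,\psi^2)}-\iota.
\]
Here $\iota=1$ if $u$ is a square when $k=1$, and $\iota=0$ otherwise. Mellin inversion in $r_1,r_2$ gives, for $\sigma=\sigma_0$,
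\begin{equation}\label{eq:cells}
Z(s)=\sum_{\text{cells}}\sum_{\psi,\phi}\frac1{(2\pi i)^2}\int_{\re w_i=1+\delta}\widehat A_\varsigma(s,w)\,\Lambda(s,w)\,L_1L_2L_3\dd w.
\end{equation}
The factor $\Lambda$ is the product of the Fourier coefficients, of $\prod_{p\in\cP}|z_1|_p^{w_1}|z_2|_p^{w_2}$, and of the values in Lemma~\ref{lem:local}(2) for $p\notin\cP$. It is entire in $w$, and \eqref{eq:typevol} shows that
\begin{equation}\label{eq:coeff}
\Lambda(s,w)\ll\prod_{p\in\cP}(1-1/p)^{-2}M_p(w).
\end{equation}
By \eqref{eq:growth}, $M_p$ is bounded by a large negative power of $\|z\|$ when $\sigma=\sigma_0$. Thus \eqref{eq:cells} converges absolutely.

Let $\kappa(w_3):=\exp((w_3-1)^2)$. Define $Z^\natural(s)$ by keeping only the terms with $\psi^2=1$ in \eqref{eq:cells} and multiplying their integrands by $\kappa(w_3)$. Put $Z^\flat:=Z-Z^\natural$.

\subsection{The oscillating terms}
We use three standard estimates. The first is the fourth moment bound
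\begin{equation}\label{eq:fourth}
\sum_{\chi\bmod q}\int_{-T}^T|L(\beta+it,\chi)|^4\dd t\ll(qT)^{1+\delta}\qquad(T\ge1).
\end{equation}
The second is Burgess's bound
\begin{equation}\label{eq:burgess}
L(w,\chi)\ll|w|\,q^{3/16+\delta}\qquad(\chi\bmod q,\ \re w=\beta).
\end{equation}
These follow by convexity from the versions on the critical line, \cite[Theorem~10.1]{Mon} and \cite[Theorem~12.9]{IK}. The third is
\begin{equation}\label{eq:PV}
\sum_{\substack{n\le X\\n\text{ odd}}}\Bigl|\sum_{k\le K}c_k\leg kn\Bigr|^2\ll X\sum_{kk'=\square}|c_kc_{k'}|+\log(2K)\Bigl(\sum_{k\le K}|c_k|\sqrt k\Bigr)^2.
\end{equation}
It follows by opening the square and using the P\'olya--Vinogradov inequality. The same bound holds with the symbols $\leg nk$, for odd $k$ and all $|n|\le X$.

\begin{lemma}\label{lem:twists}
Let $\chi$ be a character modulo $q$, and let $\re w=\frac34+\frac\delta2$. Then
\[
\sum_{\substack{n\le X\\(n,2q)=1}}\mu^2(n)\bigl|L\bigl(w,\chi\leg\cdot n\bigr)\bigr|^2\ll|w|^2q^{1/2}X.
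\]
\end{lemma}

\begin{proof}
The character can be principal only for $n=1$, and that term is then acceptable. For the other terms, cut the Dirichlet series at $K:=q^{1/3}X^{2/3}$. By P\'olya--Vinogradov, the error is
\[
\ll|w|(qX)^{1/2}\log(2qX)K^{-\re w}\ll|w|q^{1/4}.
\]
By \eqref{eq:PV}, the truncated series contribute $O(X+K^{3/2})=O(q^{1/2}X)$.
\end{proof}

\begin{lemma}\label{lem:flat}
The function $Z^\flat$ extends holomorphically to $\sigma>1$, and
\[
Z^\flat(s)\ll|s|^C(\sigma-1)^{-2}.
\]
\end{lemma}

\begin{proof}
The terms of $Z^\flat$ are those of \eqref{eq:cells}, with an extra factor $1-\kappa(w_3)$ when $\psi^2=1$. This factor has a double zero at $w_3=1$. In $\re w_3\ge\beta$, the function $L_3$ has at most a simple pole at $w_3=1$, which occurs only for $\psi=1$. If $L_1$ and $L_2$ both have poles, then $\psi^2=1$. Hence the integrand has at most simple poles along $w_1=1$ and $w_2=1$, and its double residue vanishes.

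For $\sigma=\sigma_0$, Lemma~\ref{lem:real} with $m=4$ allows us to move both contours to real part $\beta$. We obtain a double integral over $\re w_1=\re w_2=\beta$, a residue at $w_2=1$ integrated over $\re w_1=\beta$, and the analogous residue at $w_1=1$. We bound the sums of their absolute values for $1<\sigma\le\sigma_0$. This also gives the continuation.

\emph{The double integrals.} Let $q_i$ be the least common multiple of the conductors of the characters occurring in $L_i$ for the given cell. Put $\prod_{p\in\cP}Q_p:=(|\Psi|q_1q_2q_3)^{1/4}$, with the evident local factors $Q_p$. We apply H\"older's inequality on the set $|t_1|+|t_2|\le T$, for the measure $(1+|t_0|)^{-2}\dd t_1\dd t_2$. Each of $t_1,t_2,t_3$ is linearly independent of $t_0$. The maps $\psi\mapsto\psi^{2a}$ and $\psi\mapsto\psi^{2a+2}$ have fibres of size at most $C^{|\cP|}$. Thus \eqref{eq:fourth} gives
\[
\sum_{\psi,\phi}\int_{|t_1|+|t_2|\le T}|L_1L_2L_3|\frac{\mathrm dt_1\dd t_2}{(1+|t_0|)^2}\ll T^{1+\delta}\prod_{p\in\cP}CQ_p^{1+\delta}.
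\]
We sum over dyadic $T$, using Lemma~\ref{lem:real} with $m=1+2\delta$. By \eqref{eq:coeff}, the cell contributes
\[
\ll|s|^C\prod_{p\in\cP}CQ_p^{1+\delta}M_p|z_1z_2|_p^{-1/2+\delta}.
\]

We now sum the factor at $p$ over the types and the choices of $F_p$. For $p\in\Sigma$ the sum is bounded, by (a) and Lemma~\ref{lem:local}(1). For $p\notin\Sigma$ there are three cases.
\begin{itemize}
\item Let $F_p=A_{p,j}$ with $D_j$ basic. Then $Q_p\ll p^{1/4}$, and $|z_1z_2|_p\ge p$ for the leading type. The sum is $O(p^{-5/4+C\delta})$.
\item Let $F_p=A_{p,j}$ with $D_j$ not basic. Then $Q_p\le p^{\min_ib_{ij}}\le p^{-1/2}|z_1z_2|_p^{1/2}$, by Lemma~\ref{lem:boundary}. The sum is $O(p^{-3/2+C\delta})$.
\item Let $F_p=A_{p,*}$. In case (c), $Q_p\le p^{1/2}\min_i|z_i|_p$. In case (d), $|\Psi_p|\ll1$ and one of $q_1,q_2$ is prime to $p$, so $Q_p\ll p^{1/2}$. For leading types, both cases give $Q_p\ll p^{1/2}|z_1z_2|_p^{1/2}$. The sum is $O(p^{-11/8+\delta})$.
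\end{itemize}
All three bounds are summable over $p$. The double integrals therefore contribute $O(|s|^C)$.

\emph{The residues.} We treat $w_2=1$; the other case is the same with the indices exchanged. Now $t_0=at_1$, so $\widehat A_\varsigma$ decays faster than any power of $t_1$. A residue occurs only if $\psi^{2a}=\phi$. Hence there are $O(1)$ choices for each $\psi_p$, all of conductor $O(p)$.

By Lemma~\ref{lem:boundary}, at most one $j$ has $b_{1j}=0$. Call $p\in\cP\smallsetminus\Sigma$ \emph{special} if $F_p=A_{p,j}$ for this $j$. At a special prime, $\psi_p$ is trivial or quadratic, and the sum of $M_p(w)$ over the types is $p^{1-2\sigma}(1+O(p^{-1/2}))$. Let $n$ be the product of the special primes with $\psi_p\ne1$, and $n'$ the product of the other special primes. Fix the data at the remaining primes of $\cP$, and let $q$ be their product.

The conductor of $L_1$ is $O(q)$. The character in $L_3$ is $\chi\leg\cdot n$, for a fixed $\chi$ of conductor $O(q)$. Each missing Euler factor is $1+O(p^{-1/2})$. By \eqref{eq:burgess}, Lemma~\ref{lem:twists} and Cauchy's inequality, the sum over $n$ and $n'$ is
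\[
\ll(1+|t_1|)^2q^{7/16+\delta}(\sigma-1)^{-2}.
\]

It remains to sum $\prod_{p\mid q}Cp^{7/16+\delta}M_p|z_1|_p^{-1/2+\delta}$. The sums at $p\in\Sigma$ are bounded. For $p\notin\Sigma$, the functions $A_{p,j}$ with $b_{1j}\ge1$ give $O(p^{-17/16+2\delta})$. Since $|z_1|_p\ge p^{-1/2}$ for leading types, $A_{p,*}$ gives $O(p^{-19/16+\delta})$. Both bounds are summable over $p$.
\end{proof}

\subsection{The summation over the quadratic fields}
In this subsection, $d$ denotes a squarefree integer, and $\chi_d(n):=\leg dn$ for odd $n>0$. Put $\Omega_p:=\ZZ_p\smallsetminus p^2\ZZ_p$.

\begin{lemma}\label{lem:mean}
Let $\theta_1,\dots,\theta_r$ be characters to a fixed even modulus $q_0$, and let $\re s_j>1$. Let $\gamma_p$ be functions on $\Omega_p$ that depend only on the class modulo $\QQ_p^{\times2}$ and satisfy $\gamma_p(d)\ll p^{-3/2}\gcd(p,d)$. Put
\[
g_p(d):=(1+\gamma_p(d))\prod_jL_p(s_j,\theta_j\chi_d),\qquad R:=\prod_p\int_{\Omega_p}g_p.
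\]
For either sign and $1<\re w\le2$,
\[
\sum_{\pm d>0,\ d\nmid q_0}|d|^{-w}\prod_pg_p(d)=\frac R{w-1}+O(T^C),\qquad T:=|w|+\sum_j|s_j|.
\]
\end{lemma}

\begin{proof}
By partial summation, it suffices to show that the sum of $\prod_pg_p(d)$ over $0<\pm d\le X$, $d\nmid q_0$, is $RX+O(T^CX^{1-c})$ for some $c>0$. We have
\[
\prod_pg_p(d)=\Bigl(\sum_m\mu^2(m)\prod_{p\mid m}\gamma_p(d)\Bigr)\prod_j\Bigl(\sum_{n_j}\frac{\theta_j\chi_d(n_j)}{n_j^{s_j}}\Bigr).
\]
Cut each series at $N$, a small fixed power of $X$. The characters $\theta_j\chi_d$ are not principal, so all these series and their truncations are $O_\varepsilon((XT)^\varepsilon)$.

The tail of the first series is $O(N^{-1/3})$ on average over $d$. In each of the others, the terms with $n_j>X^{2/3}$ contribute $O(TX^{-1/7})$, by P\'olya--Vinogradov. The terms with $N<n_j\le X^{2/3}$ have mean square $O(N^{-1/2})$, by \eqref{eq:PV}. The truncation therefore causes an acceptable error.

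The truncated product has $N^{O(1)}$ terms. On squarefree integers, each is periodic with period $N^{O(1)}$. Counting squarefree integers in progressions gives $R_NX+O(N^{O(1)}X^{1/2})$, where $R_N$ is the integral of the truncated product over $\prod_p\Omega_p$.

Finally, $R_N$ is a partial sum of the series obtained by expanding $R$. Since $\leg\cdot p$ has mean zero on $\Omega_p$, that series converges absolutely even after multiplying its terms by $(mn_1\cdots n_r)^{1/4}$. Hence $R-R_N\ll N^{-1/4}$.
\end{proof}

Keeping the characters with $\psi^2=1$ amounts to averaging over $(J,c)\mapsto(\lambda^2J,c)$, that is, over the scalar multiplications $z\mapsto\lambda z$ by units. Let $A_p^\natural$ be the average of $A_p$ over these $\lambda\in\ZZ_p^\times$. Then
\begin{equation}\label{eq:natural}
Z^\natural(s)=\sum_\varsigma\frac1{(2\pi i)^2}\int_{\re w_i=1+\delta}\kappa(w_3)\widehat A_\varsigma(s,w)\Xi_\varsigma(s,w)\dd w,
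\end{equation}
where
\[
\Xi_\varsigma(s,w):=\sideset{}{'}\sum_{y\in\varsigma}\prod_pA_p^\natural(y;s)|z_1|_p^{w_1}|z_2|_p^{w_2}.
\]
Put
\[
s_j:=1+\rho_j(s-1)-b_{1j}(w_1-1)-b_{2j}(w_2-1).
\]
Let $\ell_1,\dots,\ell_{r+3}$ be the expressions $w_1-1$, $w_2-1$, $w_3-1$, $s_1-1,\dots,s_r-1$. They are linear forms in $(s-1,w_1-1,w_2-1)$.

\begin{lemma}\label{lem:Xi}
In the region where $\re w_i\le1+\delta$ and all $\re\ell_k>0$, the function $\Xi_\varsigma$ is holomorphic, and
\[
\Xi_\varsigma(s,w)\ll(|s|+|w_1|+|w_2|)^C\prod_k(1+|\ell_k|^{-1}).
\]
As $(s,w)\to(1,1,1)$ in this region,
\[
\Xi_\varsigma(s,w)\prod_k\ell_k\longrightarrow\prod_p(1-1/p)^{r+1}\tau_p(f_p).
\]
\end{lemma}

\begin{proof}
Decompose $\prod_pA_p^\natural$ according to the finitely many $\phi$, and extend each $\phi$ to an idele class character of finite order. Write $z=\sqrt d\,(y_1,y_2)$, with $d\ne1$ squarefree and $y_1>0$. Then $\nu_i=\ord_py_i$. The $\phi$-component of $A_p^\natural$ is $\phi_p(c)a_p(d,\nu)$, where $a_p$ depends on $d$ only modulo $\QQ_p^{\times2}$.

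The product $\prod_p\phi_p(c)=\phi_\infty(c)$ is constant on $\varsigma$. Up to this sign, $\phi$ contributes
\[
\sum_d|d|^{-w_3}\prod_p\Phi_p(d),\qquad\Phi_p(d):=\sum_{\nu\in\ZZ^2}a_p(d,\nu)p^{-\nu_1w_1-\nu_2w_2},
\]
where $d\ne1$ has the sign prescribed by $\varsigma$.

Let $\theta$ be the Dirichlet character with $\theta(p)=\phi_p(p)^{-1}$ for $p\notin\Sigma$, taken to a modulus $q_0$ divisible by exactly the primes in $\Sigma$. For $p\notin\Sigma$, the value $A_p^\natural(y)$ is the mean of $A_p$ over the points with the same type and the same square class of $u$. Hence Lemma~\ref{lem:local} and \eqref{eq:typevol} give, with $\theta_j:=\theta^{b_{1j}-b_{2j}}$,
\[
\Phi_p(d)=1+\frac{\overline\theta(p)}{p^{w_1}}+\frac{\theta(p)}{p^{w_2}}+\sum_j\frac{(1+\chi_d(p))\theta_j(p)}{p^{s_j}}+O\Bigl(\frac{\gcd(p,d)}{p^{3/2}}\Bigr).
\]
For $p\in\Sigma$, they give $\Phi_p(d)\ll1$. Thus
\[
\prod_p\Phi_p(d)=L(w_1,\overline\theta)L(w_2,\theta)\prod_jL(s_j,\theta_j)\prod_pg_p(d),
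\]
with $g_p$ as in Lemma~\ref{lem:mean}. That lemma handles the sum over $d\nmid q_0$. For each of the finitely many other $d\ne1$, at most one of $\theta_j$ and $\theta_j\chi_d$ is principal. This proves holomorphy and the bound.

The terms with $d\mid q_0$ have no pole at $w_3=1$, and those with $\phi\ne1$ have none at $w_1=1$. They do not affect the limit. The product $R$ converges uniformly up to the boundary of the region. The limit is therefore $\prod_p(1-1/p)^{r+2}\int_{\Omega_p}\Phi_p$, evaluated at $\phi=1$ and $(s,w)=(1,1,1)$. There, by \eqref{eq:typevol},
\[
\int_{\Omega_p}\Phi_p=\Bigl(1-\frac1p\Bigr)\sum_{\text{types}}|z_1z_2|_p\cdot(\text{mean of }A_p)=\Bigl(1-\frac1p\Bigr)^{-1}\tau_p(f_p).\qedhere
\]
\end{proof}

\subsection{The remaining integral}
\begin{lemma}\label{lem:zero}
For every test function $f$,
\[
N_0(f,V;B)=\bigl(\alpha(W)\tau(f)\widetilde V(1)+o(1)\bigr)B(\log B)^r.
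\]
\end{lemma}

\begin{proof}
Put $\mathcal L:=\log B$. In the part of \eqref{eq:mellin} that comes from $Z^\flat$, move to $\sigma=1+1/\mathcal L$. By Lemma~\ref{lem:flat}, this part is $O(B\mathcal L^2)$. This is negligible because $r\ge3$.

Now insert \eqref{eq:natural}. The function $\widetilde V(s)\kappa(w_3)\widehat A_\varsigma(s,w)$ decays rapidly in $t:=(\operatorname{Im}s,t_1,t_2)$, since $t_0$ and $t_3$ are independent. We may thus move to $\sigma=1+1/\mathcal L$ and $\re w_i=1+c_1/\mathcal L$. Here $c_1>0$ is so small that $\re\ell_k\asymp1/\mathcal L$ for all $k$.

Any plane in the space of linear forms omits at least two of the $\ell_k$. Indeed, if it contains two of $\ell_1,\ell_2,\ell_3$, it omits all the $s_j-1$. Given $t\ne0$, order the forms by increasing $|\ell_k(t)|$, and select the first two that are independent. Each form outside their span is $\gg|t|$ at $t$, and there are at least two such forms.

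We bound the remaining $r-1$ factors of $\prod_k(1+|\ell_k|^{-1})$ by $O(\mathcal L)$. The integral of this product over $|t|\asymp X/\mathcal L$ is then $O(\mathcal L^rX^{-1}\log^22X)$, for $1\le X\le\mathcal L$. Its integral over the part of a unit cube with $|t|\ge1$ is $O(\mathcal L^{r-1}\log^2\mathcal L)$. So the range $|t|\ge X/\mathcal L$ contributes $O(B\mathcal L^rX^{-1/2})$.

In the remaining range we rescale by $\mathcal L$, and use Lemma~\ref{lem:Xi} and \eqref{eq:half}. Letting first $B$ and then $X$ tend to infinity, we find
\[
\frac{N_0(f,V;B)}{B\mathcal L^r}\longrightarrow\frac12\tau(f)\widetilde V(1)I,\qquad
I:=\frac1{(2\pi i)^3}\int_{\re\zeta=(1,c_1,c_1)}\frac{e^{\zeta_0}\dd\zeta}{\prod_k\ell_k(\zeta)},
\]
where $\zeta=(\zeta_0,\zeta_1,\zeta_2)$. The same estimate shows that $I$ converges absolutely.

The function $1/\prod_k\ell_k$ is the Laplace transform of the image of Lebesgue measure on $\RR_{\ge0}^3\times\RR_{\ge0}^r$ under
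\[
(n,m)\mapsto\Bigl(\sum_j\rho_jm_j,\ n_1+\frac{n_3}2-\sum_jb_{1j}m_j,\ n_2+\frac{n_3}2-\sum_jb_{2j}m_j\Bigr).
\]
Hence $I$ is the density of this image at $(1,0,0)$. On that fibre, $n_1$ and $n_2$ are determined, and $0\le n_3\le2\min_i\sum_jb_{ij}m_j$. Comparison with \eqref{eq:alpha} gives $I=2\alpha(W)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:nonzero}
We have $\sum_{\xi\ne0}N_\xi(f,V;B)=o(B(\log B)^r)$.
\end{lemma}

\begin{proof}
The functions $f$ and $H$ are invariant under translation of $x$ by a fixed open subgroup of the finite adeles. So only $\xi$ in a fixed lattice contribute. Choose a nonnegative $V_1\in C_c^\infty(\RR_{>0})$ that is at least $1$ on the support of $V$. The derivatives of $\log H_\infty$ in $x$ are bounded. Three integrations by parts and Lemma~\ref{lem:zero} therefore give
\[
N_\xi(f,V;B)\ll|\xi|^{-3}N_0(1,V_1;B)\ll|\xi|^{-3}B(\log B)^r.
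\]
It thus suffices to treat one fixed $\xi\ne0$.

Let $p\notin\Sigma$ be a large prime, so that $\xi\in\ZZ_p^2\smallsetminus p\ZZ_p^2$. Define $\varphi_p\in C_c^\infty(U(\QQ_p))$ by
\[
\varphi_p(x,y):=\begin{cases}1-|\re\mathbf e_p(\xi\cdot z)|&\text{if }z\in(p^{-1}\ZZ_p^\times)^2\text{ and }x\in\pm z+\ZZ_p^2,\\0&\text{otherwise.}\end{cases}
\]
For such $z$, the two cosets $\pm z+\ZZ_p^2$ are disjoint. On both, one point of the pair is integral and the other lies in the set $R_j$ of the line at infinity, so $H_p=p^3$. The integral of $\mathbf e_p(\xi\cdot x)$ over their union is $2\re\mathbf e_p(\xi\cdot z)$. Hence, for every $y$ and every bounded function $F$ of bounded support,
\[
\Bigl|\int_{\QQ_p^2}F(H_p(x,y))\,\mathbf e_p(\xi\cdot x)\dd x\Bigr|\le\int_{\QQ_p^2}|F(H_p(x,y))|\,(1-\varphi_p(x,y))\dd x.
\]

Apply this successively at all primes of a finite set $\Pi$. We get
\[
|N_\xi(f,V;B)|\le\sup|f|\cdot N_0\Bigl(\prod_{p\in\Pi}(1-\varphi_p),V;B\Bigr).
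\]
The product is a linear combination of test functions. By Lemma~\ref{lem:zero},
\[
\limsup_{B\to\infty}\frac{|N_\xi(f,V;B)|}{B(\log B)^r}\ll\prod_{p\in\Pi}\Bigl(1-\frac{\tau_p(\varphi_p)}{\tau_p(1)}\Bigr),
\]
with a constant independent of $\Pi$.

The mean of $(\re\mathbf e_p(\xi\cdot z))^2$ over $(p^{-1}\ZZ_p^\times)^2$ is $\frac12+O(1/p)$. The pairs occurring in the definition of $\varphi_p$ have $\tau_p$-measure $p^{-1}(1-1/p)^2$. Thus $\tau_p(\varphi_p)\gg1/p$, whereas $\tau_p(1)\ll1$. The product therefore tends to $0$ as $\Pi$ grows.
\end{proof}

By \eqref{eq:poisson} and Lemmas~\ref{lem:zero} and~\ref{lem:nonzero},
\[
\sum_{Q\in\cU}f(Q)V(H(Q)/B)=\bigl(\alpha(W)\tau(f)\widetilde V(1)+o(1)\bigr)B(\log B)^r.
\]
Taking $f=1$ and summing dyadically gives $N_{\cU,H}(B)\ll B(\log B)^r$. We may therefore approximate the indicator function of $[\varepsilon,1]$ from above and below, and then let $\varepsilon\to0$. For every test function, this yields
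\[
\sum_{Q\in\cU,\ H(Q)\le B}f(Q)=\bigl(\alpha(W)\tau(f)+o(1)\bigr)B(\log B)^r.
\]

The case $f=1$ is the asymptotic formula for our height. Since $U(\QQ_v)$ has full measure in $W(\QQ_v)$, the other cases give equidistribution in the compact space $W(\Ad)$.

Any other adelic metric has height $gH$ and Tamagawa measure $g^{-1}\tau$, for a positive continuous function $g$ on $W(\Ad)$. Partition $W(\Ad)$ into finitely many sets with $\tau$-null boundaries on which $g$ is nearly constant. Equidistribution on each of these sets gives both assertions for $gH$, as in \cite{Pey95}. This proves Theorem~\ref{thm:main}.

\section{The quartic del Pezzo surface of type $\mathbf D_5$}

We deduce Theorem~\ref{thm:D5}. The open subset $X_0\ne0$ of \eqref{eq:D5} is the affine plane, embedded by
\[
(x_1,x_2)\mapsto(1:x_1^2:x_1:x_2:-x_1^3-x_2^2).
\]
For $a=2$, the span of these five polynomials is stable under $G$. Hence $G$ acts on the surface and on its minimal desingularization $S$.

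By \cite[Section~5.1]{DF}, $S$ is obtained from $\PP^2$ by five blow-ups, each at the point at infinity of the strict transform of $x_1^3+x_2^2=0$. The centres are $G$-fixed, because a connected group preserves negative curves. Thus Theorem~\ref{thm:main} applies, with $r=6$. The monomials given there for $X_0,X_2,X_3$ on the universal torsor show that
\[
(\rho_j)=(6,5,3,4,2,4),\quad(b_{1j})=(2,2,1,1,0,2),\quad(b_{2j})=(3,3,1,2,1,3).
\]
Since $b_{1j}\le b_{2j}$ for all $j$, formula \eqref{eq:alpha} becomes
\[
\alpha(W)=\frac1{6!\prod_j\rho_j}\sum_j\frac{b_{1j}}{\rho_j}=\frac1{720\cdot2880}\cdot\frac{109}{60}=\frac{109}{124416000}.
\]

The same blow-ups can be made over $\ZZ$. They give a smooth model of $S$ on which the five polynomials generate the anticanonical bundle. Its Hilbert square is a smooth model of $W$, and our height comes from this model at all finite places.

By the product formula, we may compute the local measures with $2\omega=\pm\mathrm dP\wedge\mathrm dP'$ in place of $\omega$. This form generates the canonical bundle of $\Hilb^2\Aff^2_\ZZ$. Hence the local density at $p$ is $p^{-4}|W(\mathbb F_p)|$. From $|S(\mathbb F_q)|=q^2+6q+1$ we get
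\[
|W(\mathbb F_p)|=\frac{|S(\mathbb F_p)|^2+|S(\mathbb F_{p^2})|}2+p\,|S(\mathbb F_p)|=p^4+7p^3+28p^2+7p+1.
\]
At the real place, the pairs of real points contribute $\frac12(\int_{\RR^2}h^{-1})^2$. On conjugate pairs, $|\mathrm dP\wedge\mathrm d\overline P|$ is four times Lebesgue measure, so they contribute $2\int_{\CC^2}h^{-2}$. The sum is $\omega_\infty$, and Theorem~\ref{thm:D5} follows.

\end{document}
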